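\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CH}{\mathbb CH^2}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

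\begin{document}
\title[Self-dual Einstein versus K\"ahler--Einstein]{Self-dual Einstein versus K\"ahler--Einstein,\\ beyond the Bergman metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biquard proved that, near the standard CR sphere, the conformal infinities of self-dual Einstein metrics form an infinite dimensional manifold, transverse to those of K\"ahler--Einstein metrics. We extend this to every asymptotically complex hyperbolic self-dual Einstein manifold, up to finite dimensional defects. The obstruction to smoothness is a space of rapidly decaying harmonic spinors. It vanishes for the metrics of Hitchin and of Calderbank and Singer. For a convex cocompact quotient $\Gamma\backslash\CH$, the obstruction and the defect of transversality have total dimension $\dim H^2(\Gamma,\su_{1,2})$. For a complex Fuchsian group, the set of self-dual infinities is singular.
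\end{abstract}
\maketitle

Let $X$ be a closed $3$-manifold with a contact form $\eta$, and let $J$ be a complex structure on $\ker\eta$ such that $\gamma_J=\frac12d\eta(\cdot,J\cdot)$ is positive. A complete metric on a $4$-manifold $M$ with boundary at infinity $X$ is \emph{asymptotically complex hyperbolic} (ACH), with conformal infinity $J$, if it is asymptotic to
\[
\hat g_J=dr^2+e^{4r}\eta^2+e^{2r}\gamma_J .
\]
Einstein metrics of this kind satisfy $\Ric=-6g$. Two special classes stand out. The first consists of the K\"ahler--Einstein metrics, such as those of Cheng and Yau \cite{CY}. The second consists of the self-dual Einstein metrics, for which $W^-=0$. It contains the $SU_2$-invariant metrics of Hitchin on the ball \cite{Hit} and the toric metrics of Calderbank and Singer \cite{CS}. Convex cocompact quotients of $\CH$ belong to both.

Biquard \cite{Biq05} compared the two classes near the Bergman metric of the ball, in analogy with the positive frequency theorem of the real hyperbolic case \cite{LeB,Biq02}. He showed that their conformal infinities form two transverse submanifolds of the space of CR structures on $S^3$, which meet along the orbit of the standard structure. The self-dual problem on a collar of $X$ was solved later, for analytic data in \cite{Biq07} and formally in \cite{Mar}. For complete metrics, we know of no description of the self-dual infinities near any metric other than the Bergman metric.

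We give such a description near every one. Let $(M,g_0)$ be a connected ACH self-dual Einstein manifold with conformal infinity $(X,J_0)$. Biquard and Rollin \cite{BR} proved that its Einstein deformations are unobstructed. So every $J$ in a neighbourhood $\cC$ of $J_0$ is the conformal infinity of an Einstein metric $g_J$ near $g_0$, locally unique up to diffeomorphism. Put
\[
\cA=\{J\in\cC:\ g_J\text{ is self-dual}\},\qquad
\cK=\{J\in\cC:\ g_J\text{ is K\"ahler}\}.
\]
The structure $J_0$ is smooth, and $\cC$ is taken in a Folland--Stein H\"older space of arbitrarily low or high order (\S\ref{sec:spaces}). We shrink $\cC$ when needed, and all tangent spaces are taken at $J_0$. Let $S_4^-$ be the spinor bundle in which $W^-$ lives, and let
\[
\cH=\{\text{harmonic sections of }S_4^-\text{ which are }O(e^{-6r})\}.
\]

\begin{main}\label{A}
Let $(M,g_0)$ be any ACH self-dual Einstein manifold.
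\begin{enumerate}
\item The space $\cH$ is finite dimensional. There are a submanifold $\cN\subset\cC$ and a smooth map $\kappa:\cN\to\cH$, vanishing to second order at $J_0$, such that $\cA=\kappa^{-1}(0)$. The space $T\cN$ consists of the infinitesimal self-dual deformations. It is infinite dimensional modulo infinitesimal contactomorphisms.
\item If $(X,J_0)$ bounds a strictly pseudoconvex domain $\Omega$ in a complex surface, then $T\cN$ and the boundary values of the infinitesimal complex deformations of $\Omega$ span a subspace of finite codimension in $T\cC$.
\item Suppose that $M$ is simply connected and that no class in $H^2_c(M,\R)$ has negative square. If the spectrum of the scalar Laplacian lies in $[4,\infty)$, then $\cH=0$ and $\cA=\cN$. The spectral condition holds whenever $g_0$ has a nonzero Killing field.
\end{enumerate}
\end{main}

The third part applies to all the ACH metrics of Hitchin, however far from the Bergman metric. It also applies to those of Calderbank and Singer, whose manifolds are simply connected and positive definite in the self-dual orientation. Each of these metrics therefore lies in a smooth infinite dimensional family. Calderbank and Singer had obtained a single ACH metric on each of their manifolds, and had pointed out that they found no deformations of it.

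When $g_0$ is also K\"ahler, the defects in Theorem \ref{A} can be computed.

\begin{main}\label{B}
Let $M=\Gamma\backslash\CH$ be noncompact, with $\Gamma\subset PU_{1,2}$ torsion free and convex cocompact. Then $\cK$ is a submanifold of $\cC$, the set $\cK\cap\cA$ consists of the $J$ for which $g_J$ is complex hyperbolic, and
\[
\dim\cH+\codim(T\cK+T\cN)=\dim H^2(\Gamma,\su_{1,2}).
\]
In particular, if $H^2(\Gamma,\su_{1,2})=0$, then $\cK$ and $\cA$ are transverse submanifolds.
\end{main}

The trivial group gives Biquard's theorem, in H\"older spaces. The cohomology also vanishes for free groups and, by Poincar\'e duality, for closed orientable surface groups which preserve no complex geodesic. The remaining surface groups show that the map $\kappa$ cannot be dispensed with.

\begin{main}\label{C}
Let $\Gamma\subset SU_{1,1}$ be a torsion free cocompact lattice and $M=\Gamma\backslash\CH$. Then $\dim\cH=1$ and the Hessian of $\kappa$ is indefinite. Hence $\cA$ is not a $C^1$ submanifold at $J_0$.
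\end{main}

Two global questions on the ball are not settled here. We do not know whether $\cH=0$ for every ACH self-dual Einstein metric on $B^4$, nor whether a CR structure on $S^3$ far from the standard one can have fillings of both kinds.

The proof in \cite{Biq05} separates variables on $S^3$ and uses theorems of Bland and of Cheng and Lee about the standard sphere. From it we keep the idea of treating $W^-(g_J)$ as a harmonic spinor, and the invertibility of the Dirac Laplacian. The separation of variables is replaced by the following observation. On a complex hyperbolic manifold, a harmonic spinor is a closed $2$-form with values in the flat bundle with fibre $\su_{1,2}$. It can be integrated along geodesics, and after an algebraic normalization, familiar from the Bernstein--Gelfand--Gelfand construction \cite{CSS}, the primitive converges to a deformation of the CR structure. This gives a right inverse on $\CH$, hence a parametrix in general. The cokernel consists of the harmonic spinors whose term of order $e^{-4r}$ vanishes. On $\CH$ there are none, but in general they can begin at order $e^{-6r}$.

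Section \ref{sec:1} contains the computations on $\CH$. Section \ref{sec:2} contains the linear analysis, and the theorems are proved in Section \ref{sec:3}.

\section{The Dirac operator on $\CH$ and its quotients}\label{sec:1}

\subsection{The solvable model}

\subsubsection{Frames}
On $\CH$ we use coordinates $(r,t,z=x+iy)$, the form $\eta=dt+x\,dy-y\,dx$, and the oriented orthonormal coframe
\[
e^0=dr,\qquad e^1=e^{2r}\eta,\qquad \theta=e^2+ie^3=e^rdz .
\]
The forms $e^0+ie^1$ and $\theta$ have type $(1,0)$, and
\begin{equation}\label{eq:zeta}
\zeta=t+\tfrac i2(|z|^2+e^{-2r})
\end{equation}
is holomorphic. The dual frame spans a Lie algebra $\mathfrak s$, whose nonzero brackets are
\[
[e_0,e_1]=-2e_1,\quad [e_0,e_2]=-e_2,\quad [e_0,e_3]=-e_3,\quad [e_2,e_3]=-2e_1 .
\]
Let $\cJ$ be the space of trace free symmetric endomorphisms of $\langle e_2,e_3\rangle$, extended by zero on $e_0,e_1$. Its elements are derivations of $\mathfrak s$.

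The bundle $\Lambda^-$ has the basis $\sigma_1=e^{01}-e^{23}$, $\sigma_2=e^{02}-e^{31}$, $\sigma_3=e^{03}-e^{12}$. Put $\sigma=\sigma_2+i\sigma_3$. From $d\sigma_1=-4e^{023}$, $d\sigma_2=-3e^{031}$ and $d\sigma_3=-3e^{012}$ we get
\begin{equation}\label{eq:conn}
\nabla\sigma_1=2(e^2\otimes\sigma_3-e^3\otimes\sigma_2),\qquad
\nabla\sigma=-2i\,\theta\otimes\sigma_1+ie^1\otimes\sigma .
\end{equation}

\subsubsection{The operator $P$}
On any self-dual Einstein manifold, regard $S_4^-=S^2_0\Lambda^-$ as a subbundle of $\Lambda^2\otimes\Lambda^-$. For $a\in\Omega^1(\Lambda^-)$, let $Pa$ be the orthogonal projection of $d^\nabla a$ to $S_4^-$. This is the linearized self-dual Einstein equation, written in terms of the connection of $\Lambda^-$ as in \cite{Tor}. In the splitting $\Lambda^1\otimes\Lambda^-=S^+S^-\oplus S^+S_3^-$, the operator $P$ vanishes on the first summand. On the second, $\sqrt2P$ is the first component of the Dirac operator
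\[
\cD:S^+S_3^-\longrightarrow S_4^-\oplus S_2^- .
\]
A section $\psi$ of $S_4^-$ is \emph{harmonic} if $P^*\psi=0$, or equivalently $d^\nabla\psi=0$.

\begin{lem}\label{lem:model}
On $\CH$ the following hold.
\begin{enumerate}
\item For any function $f$, the section $P(f\theta\otimes\sigma)$ is the projection of $\bar\partial f\wedge\theta\otimes\sigma$.
\item If $\psi=\sum\psi_{ij}\sigma_i\otimes\sigma_j$ is harmonic, then each of
\[
(\partial_r+6)\psi_{11},\quad \psi_{12},\quad\psi_{13},\quad(\partial_r+4)(\psi_{22}-\psi_{33}),\quad(\partial_r+4)\psi_{23}
\]
is a combination, with constant coefficients, of the $e_k\psi_{ij}$ with $k\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:conn}, $d^\nabla(\theta\otimes\sigma)=(e^0+ie^1)\wedge\theta\otimes\sigma$. Forms of type $(2,0)$ are self-dual, whence (1). For (2) we compute $d^\nabla\psi$ modulo the $e_k\psi_{ij}$. Its components along $e^{023}\otimes\sigma_1$, $e^{031}\otimes\sigma_2$ and $e^{123}\otimes\sigma_3$ are
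\[
-(\partial_r+4)\psi_{11}+2\psi_{22}+2\psi_{33},\qquad
-(\partial_r+3)\psi_{22}+2\psi_{11}+\psi_{33},\qquad -\psi_{12}.
\]
The assertion follows from $\tr\psi=0$ and the invariance under rotations of $(e_2,e_3)$.
\end{proof}

\subsection{The flat bundle}

\subsubsection{Harmonic $2$-forms}
Write $\g=\su_{1,2}=\fu_1\oplus\su_2\oplus\m$. On a complex hyperbolic surface, the associated bundle is $\g=\R\oplus\Lambda^-\oplus TM$. It is flat, with differential $d=d^\nabla+T$, where $T=\sum e^i\wedge\operatorname{ad}e_i$. Wedge products of $\g$-valued forms are contracted with the Killing form, and adjoints are taken for the associated positive metric.

In the frame $(e_i)$, the connection form is the Iwasawa embedding $\iota:\mathfrak s\to\g$. Let $\g_j$ be the eigenspace of $\operatorname{ad}\iota(e_0)$ for the eigenvalue $j\in\{0,\pm1,\pm2\}$. Then $\iota(e_1)$ spans $\g_{-2}$, and $\iota(e_2),\iota(e_3)$ span $\g_{-1}$. The $\m$-component of $\iota$ is the identity. By \eqref{eq:conn}, its $\su_2$-component is a nonzero multiple of $e^1\otimes\sigma_1+2\re(\bar\theta\otimes\sigma)$.

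The map $\phi\mapsto\iota\circ\phi$ thus embeds $\cJ$ in $\Lambda^1\otimes\g$ and, after projection, in $\Lambda^1\otimes\Lambda^-$. We identify $\cJ$ with these images. The second consists of the forms $\re(f\theta\otimes\sigma)$, where $f$ is proportional to the coefficient of $\theta$ in $\bar\theta\circ\phi$. Since a constant $\phi\in\cJ$ is a derivation, $d(\iota\circ\phi)=0$.

Let $E\subset\Lambda^2\otimes\m$ be the real bundle underlying $\Lambda^{2,0}\otimes T^{0,1}\simeq\Lambda^{2,0}\otimes\Lambda^{1,0}$. The next lemma is a special case of the theory of Matsushima and Murakami \cite{MM}.

\begin{lem}\label{lem:types}
On $\Lambda^2\otimes\g$ one has $\ker T\cap\ker T^*=S_4^-\oplus E$. On a complete complex hyperbolic surface, every closed and coclosed $L^2$ form in $\Omega^2(\g)$ is the sum of a harmonic section of $S_4^-$ and a holomorphic section of $E$.
\end{lem}

\begin{proof}
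For a $\fu_2$-valued form, $T$ is the Bianchi map and $T^*$ is the Ricci contraction. The common kernel is the space of Ricci flat K\"ahler curvature tensors, which is $S_4^-$.

Let $\tau$ be $\m$-valued, with components $\tau^i$ in a unitary frame with coframe $\theta^i$. The equation $T\tau=0$ reads $\tau^i\wedge\bar\theta^j=\theta^i\wedge\bar\tau^j$. Comparing types gives $\tau^i=(\tau^i)^{0,2}+\theta^i\wedge(\lambda-\bar\lambda)$ for a $(1,0)$-form $\lambda$. The second term lies in the image of $T$, and the first is orthogonal to that image. This proves the first assertion.

The second follows from the identity of \cite{MM},
\[
\|d\varphi\|^2+\|d^*\varphi\|^2=\|d^\nabla\varphi\|^2+\|(d^\nabla)^*\varphi\|^2+\|T\varphi\|^2+\|T^*\varphi\|^2 ,
\]
which holds for compactly supported forms and is applied with cutoffs.
\end{proof}

Sections of $S_4^-$ are anti-self-dual forms and sections of $E$ are self-dual. If $B\in\Omega^1(\g)$ has components $a\in\Omega^1(\Lambda^-)$ and $b\in\Omega^{0,1}(T^{1,0})$, then the projection of $dB$ to $S_4^-\oplus E$ is
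\begin{equation}\label{eq:pid}
\pi dB=(Pa,\bar\partial b).
\end{equation}

\subsubsection{The ends of a convex cocompact quotient}
A convex cocompact quotient $M$ retracts onto a compact convex set with smooth boundary $X$. Let $r$ be the distance to this set. Trivialize $\g$ by local unitary frames which begin with $\partial_r$ and are parallel along the normal geodesics. By flatness, the connection form is
\[
\iota(e_0)\,dr+\sum_je^{-jr}\alpha_j,\qquad\alpha_j\in\Omega^1(X,\g_j),
\]
and $\alpha_0$ has no component along $\iota(e_0)$. By convexity, no nonzero normal Jacobi field of this family of geodesics is bounded. Hence $\alpha_{-2}+\alpha_{-1}=\eta\,\iota(e_1)+\theta^2\iota(e_2)+\theta^3\iota(e_3)$ for a coframe $(\eta,\theta^2,\theta^3)$ of $X$, and the Maurer--Cartan equation gives $d\eta=2\theta^2\wedge\theta^3$. In the coframe $(e^i)=(dr,e^{2r}\eta,e^r\theta^2,e^r\theta^3)$, the connection form becomes
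\begin{equation}\label{eq:end}
\iota+\alpha_0+e^{-r}\alpha_1+e^{-2r}\alpha_2 .
\end{equation}
Taking the $\m$-component, we see that $M$ is ACH in the sense of \S\ref{sec:def}.

\subsection{The Laplacian}
Let $L$ be the Lichnerowicz Laplacian plus $12$. On a self-dual Einstein manifold with $\Ric=-6g$, it is $\nabla^*\nabla-2\mathring R$ on symmetric $2$-tensors. The Lichnerowicz formula gives $L=\cD^*\cD$ on $S^+S_3^-$ and $L=\cD\cD^*$ on $S_4^-\oplus S_2^-$. Explicitly,
\begin{equation}\label{eq:L}
L|_{S^+S_3^-}=\nabla^*\nabla-6,\qquad L|_{S_4^-}=\nabla^*\nabla-12,\qquad L|_{S_2^-}=\nabla^*\nabla+4 .
\end{equation}
On a complex hyperbolic surface, Kuga's lemma \cite{MM} says that $L=dd^*+d^*d$ on $\g$-valued forms.

\begin{lem}\label{lem:L}
On each of the bundles $\Lambda^p$, $S^2T^*$ and $S^+S_3^-$, one has $L\geq2$ on compactly supported sections, and the indicial operator of $L$ is $-\partial_r^2-4\partial_r+A$ with $A\geq0$. In the complex hyperbolic case, the same holds on $\Lambda^1\otimes\g$ and $\Lambda^3\otimes\g$.
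\end{lem}

\begin{proof}
On $\Lambda^p$, the operator $L$ is the Hodge Laplacian plus $12$. On $\CH$, the difference $L-\nabla^*\nabla$ is then nonnegative: its eigenvalues are $12$ on functions, $6$ on $1$-forms, and $12$, $0$, $4$ on $2$-forms. So $A\geq0$.

View $S^2_0T^*=\Lambda^+\otimes\Lambda^-$ and $S^+S_3^-\subset\Lambda^1\otimes\Lambda^-$ as bundles of $\Lambda^-$-valued forms. On them, $L$ is the Hodge Laplacian of $d^\nabla$ plus $4$ and plus $2$ respectively; compare \cite{BR} and \cite[\S2.2]{Biq05}. The inequality $A\geq0$ for these two bundles is proved in \cite[I.4.B]{Biq00} and \cite[\S2.2]{Biq05}.

Finally, $\Lambda^1\otimes\g=S^2T^*\oplus\Lambda^2\oplus\Lambda^1\oplus\Lambda^1\oplus S^+S_3^-$.
\end{proof}

\section{ACH metrics}\label{sec:2}

\subsection{Einstein metrics with H\"older conformal infinity}

\subsubsection{Definition}\label{sec:def}
Identify the complement of a compact subset of $M$ with $X\times(0,\infty)$. Let $R$ be the Reeb field of $\eta$. An \emph{adapted frame} is a frame
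\[
(e_i)=(\partial_r,\ e^{-2r}R,\ e^{-r}h,\ e^{-r}J_0h),
\]
where $h$ is a local unit section of $\ker\eta$. We call $g_0$ ACH if the components of $g_0-\hat g_{J_0}$ in adapted frames are $O(e^{-r})$, together with all their derivatives in $r$ and along $X$.

We identify the metrics $g_0$ and $\hat g_{J_0}$ on $TM$ by a positive symmetric endomorphism. Then $\cJ$ becomes a bundle over $X$, and each of our operators is of the form
\begin{equation}\label{eq:form}
(\text{its expression on }\CH\text{ as a polynomial in the }e_i)+e^{-r}Q .
\end{equation}
Here $Q$ is a polynomial in the $e_i$ whose coefficients are bounded, with all their derivatives in $r$ and along $X$.

\subsubsection{Function spaces}\label{sec:spaces}
Fix $\alpha,\delta\in(0,1)$ and an integer $\ell\geq0$. Choose a finite family of vector fields $V$ spanning $TM$ at each point, each equal for large $r$ to $\partial_r$ or to a contact field of $X$. They act on tensors through a connection which, for large $r$, comes from a unitary connection on $\ker\eta$. Let $C^k_s$ be the space of sections $u$ such that
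\[
e^{sr}V_1\cdots V_ju\in C^{k,\alpha}(M,g_0)\qquad\text{for }j\leq\ell .
\]
The brackets $[V,e_i]$ are bounded combinations of the $e_j$. So the commutator of $V$ with one of our operators has the same order, and has bounded coefficients.

A section $u\in C^k_0$ is \emph{slowly varying} if its components in adapted frames have their differentials in $C^{k-1}_\delta$. Let $\Gamma^{\ell,\delta}$ be the space of sections over $X$ whose derivatives of order at most $\ell$ are $\delta$-H\"older for the Carnot distance.

\begin{lem}\label{lem:trace}
A slowly varying section $u$ has a limit $u_\infty\in\Gamma^{\ell,\delta}$. The map $u\mapsto u_\infty$ is bounded, has kernel $C^k_\delta$, and has a bounded right inverse.
\end{lem}

\begin{proof}
Integrating $\partial_ru$ gives $u-u_\infty=O(e^{-\delta r})$. If $x,x'\in X$ are at Carnot distance $e^{-r}$, then $(x,r)$ and $(x',r)$ are at bounded distance. This gives the H\"older bound. The same argument applies to $V_1\cdots V_ju$.

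For the right inverse, use a partition of unity and Darboux charts. At height $r$, convolve on the Heisenberg group with a bump function of integral $1$, dilated by $e^{-r}$. The $e_i$ turn this kernel into kernels of the same size and of integral zero, so the resulting derivatives are $O(e^{-\delta r})$. The right invariant fields are contact fields, span the tangent space, and commute with the convolution. This takes care of the $\ell$ further derivatives.
\end{proof}

For a bundle containing a copy of $\cJ$ at infinity, let $\cB^k$ be the space of slowly varying sections with limit in $\cJ$. By \eqref{eq:form} and Section \ref{sec:1}, the operators $P$, $\bar\partial$ and $d$ map $\cB^{k+1}$ to $C^k_\delta$.

We write CR structures as $J=e^{-\phi}J_0e^{\phi}$, and we take for $\cC$ a neighbourhood of $0$ in $\Gamma^{\ell,\delta}(\cJ)$. The infinitesimal contactomorphisms acting on $\cC$ are those whose Hamiltonian has its horizontal derivatives of order at most $2$ in $\Gamma^{\ell,\delta}$.

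\subsubsection{Elliptic operators}
From now on $g_0$ is self-dual Einstein. We use the following theorem \cite[Propositions I.2.5 and I.3.5]{Biq00}; see also \cite[\S1.3]{Mat}. Let $\nabla^*\nabla+\mathcal R$ be a natural self-adjoint operator which is bounded below by a positive constant, both on $\CH$ and on a given ACH manifold. Suppose that its indicial operator is $-\partial_r^2-4\partial_r+A$ with $A\geq0$. Then it is an isomorphism $e^{-sr}C^{k+2,\alpha}\to e^{-sr}C^{k,\alpha}$ for $0<s<4$.

Taking difference quotients along the fields $V$, we conclude that on the bundles of Lemma \ref{lem:L},
\begin{equation}\label{eq:iso}
L:C^{k+2}_s\longrightarrow C^k_s\quad\text{is an isomorphism for }0<s<4 .
\end{equation}
The same difference quotients, applied to the Einstein equation in Bianchi gauge, show that our definition of ACH is no restriction. Indeed, in this gauge an ACH Einstein metric in the sense of \cite{Biq00,BR} with smooth conformal infinity differs from $\hat g_{J_0}$ by $O(e^{-r})$, with all covariant derivatives \cite[\S3.2]{BR}.

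\subsubsection{The metrics $g_J$}
We now run the construction of \cite{Biq00} in our spaces. Fix $k\geq8$.

\begin{lem}\label{lem:einstein}
There is a smooth map $\phi\mapsto\Phi$, from $\cC$ to the symmetric endomorphisms in $\cB^k$, such that $\Phi(0)=0$, $\Phi_\infty=\phi$, and $g_J=g_0(e^\Phi\cdot,e^\Phi\cdot)$ is Einstein. Transport the bundles of $g_J$ by the isometry $e^\Phi$. Then:
\begin{enumerate}
\item the difference between the curvatures of $g_J$ and $g_0$ is a smooth function of $J$ with values in $C^{k-2}_\delta$;
\item the derivative at $J_0$, in the direction $\phi$, of the connection of $\Lambda^-$ is a form $a\in\cB^{k-1}$ with $a_\infty=\phi$, and the derivative of $W^-$ is $Pa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi\in\cB^k$ and $g=g_0(e^\Phi\cdot,e^\Phi\cdot)$. The derivatives of $\Phi$ lie in $C^{k-1}_\delta$, and $e^{\Phi_\infty}$ is pointwise an automorphism of $\mathfrak s$. So the frame $e^{-\Phi}e_i$ has the structure constants of $\mathfrak s$, modulo terms in $C^{k-1}_\delta$ which depend smoothly on $\Phi$. In this frame, the connection and the curvature of $g$ are therefore those of $\CH$, modulo $C^{k-1}_\delta$ and $C^{k-2}_\delta$.

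Extend $\phi$ to $\tilde\phi\in\cB^k$ by Lemma \ref{lem:trace}, let $\tilde g$ be the corresponding metric, and put $\Phi=\tilde\phi+h$ with $h\in C^k_\delta$. The expression
\[
\Ric_g+6g+\delta_g^*\bigl(\delta_{\tilde g}g+\tfrac12d\tr_{\tilde g}g\bigr)
\]
is a smooth function of $(\phi,h)$ with values in $C^{k-2}_\delta$. Its derivative in $h$ at the origin is $L$. By \eqref{eq:iso}, it vanishes for a unique small $h$, which depends smoothly on $\phi$. The resulting metric is Einstein by the Bianchi identity and the maximum principle \cite[Lemme I.1.4]{Biq00}.

The first paragraph gives (1) and the value of $a_\infty$. The curvature of $\Lambda^-$ is $W^--2$ applied to the tautological $\Lambda^-$-valued $2$-form, and its variation is $d^\nabla a$. The variation of the tautological form has no component in $S_4^-$, because $\operatorname{End}TM$ has none. Hence $\dot W^-=Pa$.
\end{proof}

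\subsection{Harmonic forms and their primitives}

\subsubsection{Projections}
Let $\cS$ be the space of harmonic sections of $S_4^-$ in $C^k_\delta$. On a convex cocompact quotient, let $\cE$ be the space of holomorphic sections of $E$ in $C^k_\delta$. By elliptic regularity, these Banach spaces do not depend on $k$. In the next lemma $k\geq1$ is arbitrary.

\begin{lem}\label{lem:proj}
\begin{enumerate}
\item The operator $\Pi=1-2PL^{-1}P^*$ is a bounded projection of $C^k_\delta(S_4^-)$ onto $\cS$. It vanishes on $PC^{k+1}_\delta$.
\item On a convex cocompact quotient, $\Pi=1-dL^{-1}d^*-d^*L^{-1}d$ is a bounded projection of $C^k_\delta(\Lambda^2\otimes\g)$ onto $\cS\oplus\cE$. It vanishes on $dC^{k+1}_\delta$, respects the splitting $\g=\fu_1\oplus\su_2\oplus\m$, and extends the projection of (1). Moreover, every closed $b\in C^k_\delta(\Lambda^1\otimes\g)$ equals $d(d^*L^{-1}b)$.
\end{enumerate}
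\end{lem}

\begin{proof}
(1) The operator $1-\cD L^{-1}\cD^*$ projects onto $\ker\cD^*$ along the image of $\cD$. Since $\cD\cD^*=L$ is invertible on $S_2^-$, this kernel lies in $S_4^-$ and this image contains the sections of $S_2^-$. The assertion follows.

(2) The operator $L$ commutes with $d$ and $d^*$, and it is injective on decaying forms of degree $1$ and $3$. It follows that $\Pi$ projects onto the closed and coclosed forms, that it kills $dC^{k+1}_\delta$, and that $d^*dL^{-1}b=0$ for closed $b$. If $\varphi$ has compact support, then $\Pi\varphi\in L^2$ by \eqref{eq:iso}, and $\Pi\varphi$ is the $L^2$ harmonic projection of $\varphi$. For such $\varphi$, the remaining assertions follow from Lemma \ref{lem:types}. They extend to all $\varphi$ by approximation in $C^k_{\delta/2}$.
\end{proof}

\subsubsection{Integration along geodesics}

\begin{lem}\label{lem:prim}
On a convex cocompact quotient, every exact form $\varphi\in\cS\oplus\cE$ can be written $\varphi=dB$, where $B\in\cB^k(\Lambda^1\otimes\g)$ depends linearly and continuously on $\varphi$, for every $k$.
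\end{lem}

\begin{proof}
By Hodge theory on $\{r\leq1\}$, choose there a primitive $B$ depending linearly and continuously on $\varphi$. Subtracting an exact form, we arrange that $B(\partial_r)=0$ for $r\geq\frac12$. Extend $B$ to $M$ by $B(\partial_r)=0$ and $\partial_r\lrcorner\,dB=\partial_r\lrcorner\,\varphi$. The closed form $dB-\varphi$ is then invariant under the radial flow, so it vanishes.

Say that a smooth function $b$ has \emph{type} $h$ if $(\partial_r+h)b\in C^k_\delta$ for all $k$. Then $e^{-r}b$, $e_2b$ and $e_3b$ have type $h+1$, and $e_1b$ has type $h+2$. Integration in $r$ shows that a function of type $h\geq1$ lies in every $C^k_\delta$, and that a function of type $0$ is slowly varying.

By \eqref{eq:end}, the component of $B$ in $e^1\otimes\g_j$ has type $j+2$, and its components in $e^2\otimes\g_j$ and $e^3\otimes\g_j$ have type $j+1$. The only negative type is $-1$. The corresponding part of $B$ equals
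\[
B_-=e^2\otimes[\iota(e_2),u]+e^3\otimes[\iota(e_3),u]
\]
for a unique section $u$ of $\g_{-1}$, which has type $-1$. Now
\[
du=B_-+e^0\otimes(\partial_r-1)u+\sum_{i\geq1}e^i\otimes e_iu+[\alpha_0+e^{-r}\alpha_1+e^{-2r}\alpha_2,u].
\]
The components of the last term are products of $e^{-r}u$ by smooth functions on $X$ and nonnegative powers of $e^{-r}$. So, with $u$ cut off for small $r$, the form $B-du$ is slowly varying. Its limit is $\iota\circ D$, where $D$ kills $e_0$ and preserves $\langle e_1\rangle$ and $\langle e_2,e_3\rangle$.

Since $d(B-du)=\varphi$ tends to zero, $D$ is a derivation of $\langle e_1,e_2,e_3\rangle$. The graded derivations of the Heisenberg algebra form the space $\mathfrak{gl}_2(\R)=\operatorname{ad}\g_0\oplus\cJ$. If $u_0$ is a slowly varying section of $\g_0$, then $du_0$ has limit $-\operatorname{ad}(u_0)_\infty\circ\iota$. By Lemma \ref{lem:trace}, we can therefore choose $u_0$ so that the limit of $B-du-du_0$ lies in $\cJ$. Every step is linear and continuous.
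\end{proof}

\subsection{The range of $P$}

\subsubsection{A parametrix}
Suppose that $(X,J_0)$ bounds a strictly pseudoconvex domain $\Omega$, with complex structure $I$. Choose a collar with coordinate $\rho=e^{-2r}$ such that $\partial_\rho=\frac12IR$ along $X$. In adapted frames, $I$ is then the complex structure of the model up to $O(e^{-r})$. So $\bar\partial$ has the form \eqref{eq:form}, and our function spaces make sense on $\Omega$. By an \emph{infinitesimal complex deformation} of $\Omega$ we mean a $\bar\partial$-closed form $b\in\cB^{k+1}(\Lambda^{0,1}\otimes T^{1,0})$. Its boundary value is $b_\infty\in T\cC$.

\begin{lem}\label{lem:param}
There is a bounded operator $G:C^k_\delta(S_4^-)\to\cB^{k+1}$ such that $1-PG$ has finite rank and takes its values in $C_c^\infty$. The same holds for the operator $(a,b)\mapsto(Pa,\bar\partial b)$, acting on pairs of sections in $\cB^{k+1}$, over $M$ and over $\Omega$, with $a_\infty=b_\infty$.
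\end{lem}

\begin{proof}
First let $M=\Omega=\CH$, and let $w\in C^k_\delta$ be a section of $S_4^-$ or of $E$. Since $*w=\pm w$, we have $d^*L^{-1}dw=\pm*dL^{-1}d^*w$, and so
\[
w=\Pi w+2\pi dL^{-1}d^*w .
\]
The form $\Pi w$ is exact. Hence Lemma \ref{lem:prim} and \eqref{eq:pid} give bounded right inverses for both operators. These right inverses are bounded for every value of $\ell$.

In general, let $p\in X$. By Darboux's theorem, we identify a neighbourhood $U$ of $p$ with an open subset of $S^3$, so that the contact forms agree on $U$ and the CR structures agree at $p$. Identify the bundles over $U\times[r_0,\infty)$ by adapted frames. By \eqref{eq:form}, our operator differs from that of $\CH$ by terms $c_ie_i$, where the $c_i$ are smooth on $U$ and vanish at $p$, and by terms $e^{-r}Q$. For $\ell=0$, after a cutoff, this difference has norm at most
\[
C\sup_U|c_i|+C_Ue^{-(1-\delta)r_0}
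\]
from $\cB^{k+1}$ to $C^k_\delta$. For $\ell>0$, give the derivatives $V_1\cdots V_j$ the weight $\varepsilon^j$ in all norms. The model right inverse is then bounded uniformly in $\varepsilon$, and the estimate only acquires a further term $C_U\varepsilon$. Choosing $U$ first, and then $r_0$ and $\varepsilon$, we get a local right inverse near $p$ by a Neumann series.

On small interior balls there are local right inverses too, because $P$ and $\bar\partial$ have surjective symbols. Patch finitely many local right inverses $G_i$ by cutoff functions which are independent of $r$ at infinity, setting $G'=\sum\chi_i'G_i\chi_i$. The error $\sum[P,\chi_i']G_i\chi_i$ maps $C^k_\delta$ to $C^{k+1}_1$, and likewise for $\bar\partial$. The inclusion $C^{k+1}_1\subset C^k_\delta$ is a norm limit of finite rank operators with values in $C_c^\infty$. A second Neumann series finishes the proof.
\end{proof}

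\subsubsection{The cokernel}

\begin{lem}\label{lem:coker}
The space $\cH$ is a finite dimensional subspace of $\cS$. The range of $P:\cB^{k+1}\to C^k_\delta(S_4^-)$ is the orthogonal $\cH^\perp$ for the $L^2$ pairing, and $P$ has a bounded right inverse on it.
\end{lem}

\begin{proof}
By Lemma \ref{lem:param}, the range is closed, it has a finite dimensional complement $F\subset C_c^\infty$, and $P$ has a bounded right inverse on it. Volumes grow like $e^{4r}$, so by Stokes' formula $\cH$ annihilates the range. Conversely, let $\lambda$ be a bounded functional which annihilates the range. Since $\lambda=\lambda\circ(1-PG)$, it is determined by its restriction to $C_c^\infty$. This restriction is a harmonic spinor $\psi$. It suffices to prove that $\psi$ is $O(e^{-6r})$, with all its derivatives in $r$ and along $X$.

\emph{Regularity.} For small $\tau\in\R^n$, let $U_\tau$ be the composition of the flows of the $n$ fields $V$ at the times $\tau_i$, acting on sections by parallel transport. It preserves $\cB^{k+1}$ and $C^k_\delta$. The operator $P_\tau=U_\tau PU_\tau^{-1}$ is a sum of three terms. The first is a combination of the $e_i$. The second is the term of order zero of the model, which is invariant under rotations and so does not depend on $\tau$. The third is $O(e^{-r})$. All the coefficients are smooth in $\tau$, uniformly on $M$. Hence $\tau\mapsto P_\tau$ is smooth for the operator norm from $\cB^{k+1}$ to $C^k_\delta$.

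The surjection $(a,v)\mapsto P_\tau a+v$, defined on $\cB^{k+1}\oplus F$, therefore has a right inverse $(G_\tau,\pi_\tau)$ which is smooth in $\tau$. The functional $\lambda_\tau=\lambda\circ U_\tau^{-1}$ annihilates the range of $P_\tau$, so $\lambda_\tau=(\lambda_\tau|_F)\circ\pi_\tau$. As $F\subset C_c^\infty$, the right hand side is smooth in $\tau$ for the dual norm.

Differentiate at $\tau=0$. For a test section $v$ supported in a chart of $X\times[r,r+1]$, and for any coordinate derivative $\partial^\beta$, we obtain
\[
|\lambda(\partial^\beta v)|\leq C_\beta\,e^{\delta r}\|v\|_{C^{k+\ell+1}} ,
\]
where the norm is the Euclidean one of the chart. Taking the volume density into account, the Sobolev embedding gives $\psi=O(e^{(\delta-4)r})$. Here and below, the estimates include all derivatives in $r$ and along $X$.

\emph{Decay.} By \eqref{eq:form}, if $\psi=O(e^{-sr})$, then the five expressions in Lemma \ref{lem:model}(2) are $O(e^{-(s+1)r})$. With $s=4-\delta$, integration in $r$ gives
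\[
\psi=e^{-4r}\re(q\,\sigma\otimes\sigma)+O(e^{(\delta-5)r}),
\]
with $q$ smooth on $X$. Let $a$ be a smooth form equal to $\re(q\,\theta\otimes\sigma)$ for large $r$. Then $Pa\in C^k_1$ is a limit in $C^k_\delta$ of compactly supported sections. So Stokes' formula gives
\[
0=\lambda(Pa)=\int_M\langle\psi,Pa\rangle=c\int_X|q|^2\,\eta\wedge d\eta,\qquad c\neq0 .
\]
Thus $q=0$. Two more integrations give $\psi=O(e^{(\delta-6)r})$ and then $\psi=O(e^{-6r})$.
\end{proof}

\section{Self-dual metrics}\label{sec:3}

\subsection{The general case}
We prove Theorem \ref{A}.

\subsubsection{Finite dimensional reduction}
Define a smooth map $\cW:\cC\to\cS$ by $\cW(J)=\Pi W^-(g_J)$. Write $\varepsilon=\|\phi\|$, and let $\|\cdot\|_j$ be the norm of $C^j_\delta$. Since $g_J$ is Einstein, $W^-$ is harmonic for $g_J$. The operators $P^*$ of $g_J$ and $g_0$ differ by $O(\varepsilon)$, so
\begin{equation}\label{eq:West}
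\|W^--\Pi W^-\|_1\leq C\|P^*W^-\|_0\leq C\varepsilon\|W^-\|_1 .
\end{equation}
Hence $\cA=\cW^{-1}(0)$, and $\ker d\cW$ is the space of infinitesimal self-dual deformations.

By Lemmas \ref{lem:einstein} and \ref{lem:proj}, we have $d\cW(\phi)=\Pi Pa$ for \emph{any} $a\in\cB^{k+1}$ with $a_\infty=\phi$. By Lemma \ref{lem:coker}, the range of $d\cW$ is $\cS\cap\cH^\perp$, and $d\cW$ has a bounded right inverse on it. Since $\cS=\cH\oplus(\cS\cap\cH^\perp)$, the implicit function theorem shows that $\cN=\cW^{-1}(\cH)$ is a submanifold with $T\cN=\ker d\cW$. We take $\kappa=\cW|_{\cN}$.

For part (2) of the theorem, let $\phi\in T\cC$ and extend it linearly to $a\in\cB^{k+1}$. By Lemma \ref{lem:param}, if $\phi$ satisfies finitely many linear conditions, there is a pair $(a',b)$ with $a'_\infty=b_\infty$, $Pa'=Pa$ and $\bar\partial b=0$. Then $\phi-b_\infty\in T\cN$.

\subsubsection{Infinite dimensionality}
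Fix $p\in X$. Choose coordinates $(t,z)$ centred at $p$ in which $\eta$ is the Heisenberg form and $J_0$ is standard at $p$. With $\zeta$ as in \eqref{eq:zeta} and a cutoff $\chi$ near $p$, put
\[
a=\chi\re\bigl(\zeta^{\ell+\delta/2}\,\theta\otimes\sigma\bigr).
\]
We have $e^{-r}\leq C|\zeta|^{1/2}$ and $|d\zeta|\leq Ce^{-r}|\zeta|^{1/2}$, so $a\in\cB^{k+1}$. For the almost complex structure of the adapted frames, $e^r\bar\partial\zeta$ has components which are smooth on $X$ and $O(|\zeta|)$. Lemma \ref{lem:model}(1) and \eqref{eq:form} then give $Pa\in C^k_1$.

Also $Pa\in\cH^\perp$. Apply Lemma \ref{lem:coker} with a weight $\delta'\in(\delta,1)$ to get $a'$ with $Pa'=Pa$ and $a'_\infty\in\Gamma^{\ell,\delta'}$. Then $\phi_p=a_\infty-a'_\infty$ lies in $T\cN$.

For $\phi=\re(f\theta\otimes\sigma)\in T\cC$, consider, when it exists, the limit
\[
\lambda_p(\phi)=\lim_{n\to\infty}n^{4+\delta}\int_X\chi\,\partial_t^\ell f\,(n^2\bar\zeta-i)^{-3}\,dt\,dx\,dy .
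\]
For $u(\zeta)=1$ or $u(\zeta)=\zeta^{\delta/2}$, Cauchy's formula gives
\[
\int_\R u(\zeta)(\bar\zeta-i)^{-3}dt=\pi i\,u''\bigl(i(1+|z|^2)\bigr).
\]
By scaling, a term $\zeta^{\delta/2}$ in $\partial_t^\ell f$ contributes a nonzero constant to $\lambda_p$, whereas a term $\text{const}+O(|\zeta|^{\delta'/2})$ contributes zero. Thus $\lambda_p(\phi_p)\neq0$, and $\lambda_p(\phi_{p'})=0$ for $p'\neq p$.

Now let $\phi$ come from a contact Hamiltonian $h$, and let $Z$ be the Heisenberg field of type $(1,0)$. Then $f$ is a constant multiple of $Z^2h$, plus horizontal derivatives of $h$ of order at most two. The coefficients of the second order terms vanish at $p$. Hence
\[
\partial_t^\ell f=c\,Z^2\partial_t^\ell h+\text{const}+O(|\zeta|^{1/2}).
\]
As $Z\bar\zeta=0$, integration by parts gives $\lambda_p(\phi)=0$. So the $\phi_p$, for $p\in X$, are linearly independent modulo infinitesimal contactomorphisms. This completes part (1).

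\subsubsection{Vanishing of the obstruction}
Let $\Delta=\nabla^*\nabla$ on functions, and suppose that the quadratic form $q(f)=\int|df|^2-4f^2$ is nonnegative. Let $\psi\in\cH$ be nonzero. We follow the method of Gursky and LeBrun \cite{GL}. By \eqref{eq:L} we have $\nabla^*\nabla\psi=12\psi$, and harmonic sections of $S_4^-$ satisfy the refined Kato inequality $|d|\psi||^2\leq\frac35|\nabla\psi|^2$ \cite{GL,CGH}. So $u=|\psi|^{1/3}$ satisfies $\Delta u\leq4u$ where $u>0$. Approximating by $(u-\epsilon)_+$, we see that $u\in H^1_{\rm loc}$ and that the inequality holds weakly on $M$.

Let $\chi_n$ be a cutoff decreasing linearly on $n\leq r\leq2n$. Since $u=O(e^{-2r})$,
\[
q(\chi_nu)\leq\int|d\chi_n|^2u^2=O(1/n).
\]
The Cauchy--Schwarz inequality for $q$ now shows that $\Delta u=4u$. Hence $u>0$, and $\tilde g=u^2g_0$ is self-dual and scalar flat.

By conformal covariance, $\psi$ defines a harmonic spinor $\tilde\psi$ for $\tilde g$, of norm $u^{-3}|\psi|=1$. The Weitzenb\"ock formula for $\tilde g$ is $\tilde\nabla^*\tilde\nabla\tilde\psi=0$, so $\tilde\psi$ is parallel. As an endomorphism of $\Lambda^-$, it has a simple eigenvalue. Since $M$ is simply connected, the eigenline is spanned by a $\tilde g$-parallel anti-self-dual form $\omega$.

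This form is closed, and $|\omega|_{g_0}=O(e^{-4r})$. On the end, $\omega=d\beta$ with $\beta=-\int_r^\infty\partial_r\lrcorner\,\omega=O(e^{-4r})$. For a cutoff $\chi$ equal to $1$ at infinity, $\omega-d(\chi\beta)$ defines a class in $H^2_c(M,\R)$ with square $\int\omega\wedge\omega<0$. This contradicts the hypothesis, so $\cH=0$.

Finally, let $\xi\neq0$ be a Killing field and $\mu=(d\xi)^-$. The following computation is the one which shows that $|\mu|^{-2}g_0$ is scalar flat \cite{Tod}. The curvature operator is $-2$ on $\Lambda^-$. So the formula for the second derivative of a Killing field gives $\nabla_Y\mu=c\,(Y\wedge\xi)^-$ with $c\neq0$, and $\nabla^*\nabla\mu=-4\mu$. In particular $\mu\not\equiv0$, and by analyticity its zero set has measure zero. Off this set, $|\nabla\mu|^2=3|d|\mu||^2$.

It follows that $v=(|\mu|^2+\epsilon)^{-1/2}$ satisfies $\Delta v\geq4|\mu|^2v^3$. For every test function $f$ we obtain
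\[
\int|df|^2\geq\int\frac{\Delta v}{v}f^2\geq4\int\frac{|\mu|^2}{|\mu|^2+\epsilon}f^2 .
\]
Letting $\epsilon\to0$ gives $q\geq0$. Theorem \ref{A} is proved.\qed

\subsection{Boundaries of K\"ahler--Einstein metrics}
We prove Theorem \ref{B}. The manifold $M$ is now a convex cocompact quotient, and $H^2(\Gamma,\su_{1,2})=H^2(M,\g)$.

\subsubsection{The Cartan connection of $g_J$}
The eigenvalues of $W^+(g_0)$ are $-4,2,2$. So $W^+(g_J)$ has a simple eigenvalue $-4+f$, with an eigenform $\omega$ of norm $\sqrt2$ close to the K\"ahler form. On $\omega^\perp$ we write $W^+=2-\frac f2+q$, with $q$ trace free. Put $v=\nabla\omega$. The metric $g_J$ is K\"ahler if and only if $v=0$.

Let $I$ be the almost complex structure of $\omega$. Compose $e^\Phi$ with the small self-dual rotation which carries $\omega$ to the K\"ahler form. This gives a unitary map $\vartheta:(TM,g_J,I)\to(TM,g_0,I_0)$. Together, $\vartheta$ and the transported connection $\nabla-\frac12I\nabla I$ define a connection $d+B_J$ on the bundle $\g$. The form $B_J$ is slowly varying and depends smoothly on $J$. By the proof of Lemma \ref{lem:einstein}, its limit is $\iota\circ(e^\phi-1)$.

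The curvature $F=dB_J+\frac12[B_J\wedge B_J]$ has three components. The $\su_2$-component is $W^-$. The $\fu_1$-component $F^{\fu}$ is a multiple of $f\omega$ plus a quadratic term in $v$. The $\m$-component $F^{\m}$ is the torsion, which is the image of $v$ under an injective $U_2$-equivariant map.

\begin{lem}\label{lem:Kest}
One has $\|F^{\m}-\Pi F^{\m}\|_1+\|F^{\fu}\|_1\leq C\varepsilon\|F^{\m}\|_1$.
\end{lem}

\begin{proof}
The tensors $f,q,v$ are $O(\varepsilon)$ in $C^2_\delta$. We write $*$ for bilinear expressions, and use three identities.

First, $d^\nabla v$ is the curvature of $\Lambda^+$ applied to $\omega$. It is therefore an injective linear function of $(f,q)$, and it has no part of type $(1,1)$. In particular $\|f\|_0+\|q\|_0\leq C\|v\|_1$.

Second, the Weitzenb\"ock formula $\nabla^*\nabla W^+-12W^+=6(W^+\circ W^+)_0$, evaluated on $\omega$, reads
\[
(\nabla^*\nabla+12)f=3f^2+q*q+v*v .
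\]
By \eqref{eq:iso}, this gives $\|f\|_2\leq C\varepsilon\|v\|_1$, and hence the bound for $F^{\fu}$.

Third, the Bianchi identity $d^\nabla W^+=0$, paired with $\omega$, reads
\[
\tfrac32(-4+f)\,d\omega=-df\wedge\omega+q*v .
\]
So $\|d\omega\|_1\leq C\varepsilon\|v\|_1$.

Write $v=v'+v''$, where $v'\in\Lambda^{1,0}\otimes\Lambda^{2,0}$ is the Nijenhuis part and $v''$ is equivalent to $d\omega$. The vanishing of $(d^\nabla v)^{1,1}$ gives $\|\bar\partial v'\|_0\leq C\varepsilon\|v\|_1$. After transport by $\vartheta$, we may use here the operator $\bar\partial$ of $g_0$, since the coefficients change by $O(\varepsilon)$.

The torsion map sends $v'$ to a section $\tau$ of $E$, which is the only summand of $\Lambda^2\otimes\m$ of this type. Thus $\|F^{\m}-\tau\|_1$ and $\|d\tau\|_0$ are $O(\varepsilon\|v\|_1)$. So is $\|d^*\tau\|_0$, because $\tau$ is self-dual. The formula for $\Pi$ now gives the lemma.
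\end{proof}

Thus $\cK$ is the zero set of the smooth map $J\mapsto\Pi F^{\m}\in\cE$. By Lemma \ref{lem:Kest} and \eqref{eq:West}, the derivative $\dot F=d\dot B$ at $J_0$ lies in $\cS\oplus\cE$, and its first component is $d\cW$. By Lemma \ref{lem:proj}, $\dot F(\phi)=\Pi dB$ for any $B\in\cB^k$ with limit $\phi$. Lemma \ref{lem:prim} therefore gives
\begin{equation}\label{eq:range}
\dot F(T\cC)=\ker\bigl(\cS\oplus\cE\to H^2(M,\g)\bigr),
\end{equation}
together with a bounded right inverse on this space.

\subsubsection{Harmonic spinors and cohomology}

\begin{lem}\label{lem:onto}
The map $\cS\to H^2(M,\g)$ is surjective.
\end{lem}

\begin{proof}
We first check that every class has a representative which is $O(e^{-r})$. Take a representative which is invariant under the radial flow at infinity and has no $dr$ component. By \eqref{eq:end}, all its components are $O(e^{-r})$, except the one in $e^{23}\otimes\g_{-2}$. That one is independent of $r$, and is removed by adding the differential of a section of $e^1\otimes\g_{-2}$.

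By Poincar\'e duality, it suffices to show that a closed compactly supported $\gamma\in\Omega^2(\g)$ with $\int\gamma\wedge\psi=0$ for all $\psi\in\cS$ pairs trivially with these representatives. Put $\beta=L^{-1}d^*\gamma$ and $\tau=\Pi\gamma=\gamma-d\beta$. Both are $O(e^{-sr})$ for every $s<4$. The component $\psi$ of $\tau$ in $\cS$ satisfies $\|\psi\|^2_{L^2}=\pm\int\gamma\wedge\psi=0$. So $\tau\in\cE$.

Let $\phi$ be a smooth section of $\cJ$, and let $B$ be a smooth form equal to $\iota\circ\phi$ for large $r$. Then $dB=O(e^{-r})$, and Stokes' formula gives
\[
\lim_{r\to\infty}\int_{X\times\{r\}}\tau\wedge B=\int_M\gamma\wedge dB-\int_Md\beta\wedge dB=0 .
\]
Near a point of $X$, identify $M$ with an open subset of the unit ball of $\C^2$. Then $\tau$ corresponds to $dz_1\wedge dz_2\otimes(n_1dz_1+n_2dz_2)$. The $n_i$ are holomorphic and of polynomial growth, so they have boundary values which are CR distributions. As $\phi$ is arbitrary, the limit above says that $\bar z_2n_1-\bar z_1n_2=0$ on the sphere. Applying $z_2\partial_{\bar z_1}-z_1\partial_{\bar z_2}$ gives $z_1n_1+z_2n_2=0$. So the boundary values of the $n_i$ vanish on an open set, and $\tau=0$.

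Thus $\gamma=d\beta$. By Stokes' formula, $\gamma$ pairs trivially with every closed form which is $O(e^{-r})$.
\end{proof}

\subsubsection{Conclusion}
By \eqref{eq:range} and Lemma \ref{lem:onto}, the derivative of $J\mapsto\Pi F^{\m}$ is surjective onto $\cE$ and has a bounded right inverse. So $\cK$ is a submanifold.

Moreover, $d\cW(T\cK)$ is the space of exact elements of $\cS$, which has codimension $\dim H^2(M,\g)$. The space $d\cW(T\cC)$ has codimension $\dim\cH$, and $\ker d\cW=T\cN$. This gives the formula of Theorem \ref{B}. Finally, a K\"ahler--Einstein metric is self-dual exactly when it has constant holomorphic sectional curvature.\qed

\subsection{Computation of the obstruction for Fuchsian groups}
We prove Theorem \ref{C}. Give $\C^3$ the Hermitian form $-|x_0|^2+|x_1|^2+|x_2|^2$, and write the points of $\CH$ as $p=(1,z,w)$. The group $\Gamma\subset SU_{1,1}$ acts on $(x_0,x_1)$. So $M$ is a disc bundle over $\Sigma=\Gamma\backslash\{w=0\}$, with fibres $z=\text{const}$. We let $r$ be the distance to $\Sigma$.

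\subsubsection{The obstruction space}
The space $H^2(\Gamma,\g)$ is dual to the centralizer of $\Gamma$ in $\g$, which is a line. So $\dim\cH\leq1$ by Theorem \ref{B}. In a unitary frame with $e_0=\partial_r$, the form $\sigma_1=e^{01}-e^{23}$ is smooth on $M$, and $\nabla\sigma_1=2\tanh r\,(e^2\otimes\sigma_3-e^3\otimes\sigma_2)$. For a function $u(r)$, the spinor $u\,(2\sigma_1\otimes\sigma_1-\sigma_2\otimes\sigma_2-\sigma_3\otimes\sigma_3)$ is therefore harmonic if and only if $u'+6u\tanh r=0$. Hence $\cH$ is spanned by
\[
\psi=(\cosh r)^{-6}\,(2\sigma_1\otimes\sigma_1-\sigma_2\otimes\sigma_2-\sigma_3\otimes\sigma_3).
\]

Let $J_t$ be a curve in $\cN$ through $J_0$. By \eqref{eq:West}, $W^-=O(t^2)$. So, up to a nonzero constant factor and an error $O(t^3)$, the pairing $\int\langle\psi,\kappa(J_t)\rangle$ equals $\int\psi\wedge F$. Since $B_J$ is bounded, $\int\psi\wedge dB_J=0$. The Hessian of $\kappa$ is thus a nonzero multiple of
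\[
Q(\dot B)=\int_M\psi\wedge[\dot B\wedge\dot B].
\]

Let $B\in\cB^k$ satisfy $dB\in\cE$, and let $\dot B$ be the derivative of $B_J$ in the direction $B_\infty$. Then $d\dot B=\Pi dB=dB$, so $B_\infty\in T\cN$. By Lemma \ref{lem:proj}, $\dot B=B+du$ with $u$ bounded. Stokes' formula gives
\[
Q(\dot B)-Q(B)=-2\int\psi\wedge[u,dB]=0,
\]
because $\psi$ is anti-self-dual and $dB$ is self-dual. It remains to find two such forms $B$ on which $Q$ has opposite signs.

\subsubsection{Explicit deformations}
Let $m\geq0$. Choose a nonzero holomorphic automorphic form $a(z)$ of weight $m+3$ for $\Gamma$, that is, a section of $K_\Sigma^{(m+3)/2}$. It exists by Riemann--Roch. Put
\[
l=x_1-zx_0,\qquad v=w^m\partial_wp-mw^{m-1}p,\qquad Y=v\otimes l,\qquad\beta=a(z)\,dz\otimes Y .
\]
As $l(v)=0$, the form $\beta$ takes its values in $\mathfrak{sl}_3(\C)=\g\otimes\C$. If $j$ is the automorphy factor, then $dz$, $l$ and $v$ transform by the powers $j^2$, $j$ and $j^m$. So $\beta$ is $\Gamma$-invariant. Moreover
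\[
d\beta=m(m-1)\,a\,w^{m-2}\,dz\wedge dw\otimes(p\otimes l),
\]
and $p\otimes l\in\operatorname{Hom}(p^\perp,p)=T^{0,1}$. Hence $B_m=\beta+\bar\beta$ satisfies $dB_m\in\cE$, where the bar is the conjugation with respect to $\g$.

By $SU_{1,1}$-equivariance it is enough to compute at $z=0$. Put $s=|w|^2=\tanh^2r$. Let $E_{ij}$ be the elementary matrices in the orthonormal basis
\[
f_0=\frac{(1,0,w)}{\sqrt{1-s}},\qquad f_1=(0,1,0),\qquad f_2=\frac{(\bar w,0,1)}{\sqrt{1-s}} .
\]
Then $Y=v_0E_{01}+v_2E_{21}$ and $\bar Y=\bar v_0E_{10}-\bar v_2E_{12}$, where
\[
v_0=-\frac{w^{m-1}\bigl(s+m(1-s)\bigr)}{\sqrt{1-s}},\qquad v_2=\frac{w^m}{\sqrt{1-s}} .
\]
Along $w>0$ we have $dz=\sqrt{1-s}\,\theta$ and $\iota(e_0)=E_{02}+E_{20}$. So the components of $\beta$ are smooth in $e^{-r}$, and $\beta$ tends to $a\,\theta\otimes(E_{21}-E_{01})$. The matrix $E_{21}-E_{01}$ lies in $\g_{-1}\otimes\C$, and its $\m$-component has type $(0,1)$. Hence $B_m\in\cB^k$.

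\subsubsection{The sign of the Hessian}
We have $[B_m\wedge B_m]=2|a|^2dz\wedge d\bar z\otimes[Y,\bar Y]$. The form $dz\wedge d\bar z$ is proportional to $e^{23}$, so only the term $\sigma_1\otimes\sigma_1$ of $\psi$ contributes to $Q$. As an element of $\su_2$, the form $\sigma_1$ is proportional to $i(E_{22}-E_{11})$, and
\[
\tr\bigl((E_{22}-E_{11})[Y,\bar Y]\bigr)=|v_0|^2-2|v_2|^2 .
\]
Also $(\cosh r)^{-6}=(1-s)^3$, and the area form of the fibre is $\frac12(1-s)^{-2}ds\,d(\arg w)$. Integration gives
\[
Q(B_m)=c\,\|a\|^2\,I_m,\qquad I_m=\int_0^1s^{m-1}\Bigl(\bigl(s+m(1-s)\bigr)^2-2s\Bigr)ds,
\]
where $\|a\|$ is the Petersson norm and $c\neq0$ does not depend on $m$. We find
\[
I_0=-\tfrac32,\qquad I_1=0,\qquad I_2=\tfrac14 .
\]
For $m=0$ and $m=1$, the form $B_m$ is closed and represents an infinitesimal deformation of $\Gamma$. The case $m=1$ is tangent to Teichm\"uller space, and the case $m=0$ recovers the quadratic obstruction of Goldman and Millson \cite{GM}. The deformation with $m=2$ is not complex hyperbolic, and its obstruction has the opposite sign.

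So the Hessian of $\kappa$ is indefinite on the plane spanned by $(B_0)_\infty$ and $(B_2)_\infty$. Apply the Morse lemma on a surface in $\cN$ tangent to this plane. It gives two curves in $\cA$ whose tangents span the plane. If $\cA$ were a $C^1$ submanifold, its tangent space would contain the plane, and the Hessian of $\kappa$ would vanish on it. This contradiction proves Theorem \ref{C}.\qed

\end{document}
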